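\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\PP}{\oplus\mathrm{P}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}

\title{The parity of the number of Hamiltonian cycles in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is $\PP$-complete to decide whether a cubic planar graph has an odd number of Hamiltonian cycles. This settles the regular case left open by Valiant's theorem on graphs of maximum degree three. The same holds for the $3$-edge-colorings of a cubic planar graph and the $4$-colorings of a planar triangulation, counted up to permutation of the colors. We also treat regular graphs of every degree, and show that the numbers which are even by the theorems of Smith and Bos\'ak are hard to compute modulo~$4$.
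\end{abstract}

\section{Introduction}

A parity problem asks whether the number of solutions to a search problem is odd. The parity problems associated with $\mathrm{NP}$ form the class $\PP$. Their complexity is not determined by that of exact counting. For example, counting perfect matchings is $\#\mathrm{P}$-complete, while the parity of their number is given by a Pfaffian.

For cubic planar graphs, the existence of a Hamiltonian cycle is $\mathrm{NP}$-complete~\cite{GJT}, and counting Hamiltonian cycles is $\#\mathrm{P}$-complete~\cite{LOT}. Valiant~\cite{Val05} proved that the parity problem is $\PP$-complete for planar graphs of \emph{maximum} degree three. His graphs have vertices of degree two, which leaves open the case of cubic graphs. We are not aware of an earlier resolution of this case, even without planarity.

The difficulty comes from Smith's theorem~\cite{Tutte}: each edge of a cubic graph lies in an even number of Hamiltonian cycles. The total number can still be odd, as it is for $K_4$. But it is even as soon as one edge lies in all Hamiltonian cycles or in none. Hence a reduction cannot use gadgets that force or forbid an edge.

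We give a reduction that does not encode individual solutions as Hamiltonian cycles. It rests on a congruence between the number of vertex $3$-colorings of a plane graph and the number of Hamiltonian cycles in a slight modification of its flag graph.

\subsection{Main results}

All graphs are finite and simple, and completeness refers to polynomial-time many-one reductions. Let $h(H)$ be the number of Hamiltonian cycles of a graph $H$. Let $\tau(H)$ be the number of its \emph{$1$-factorizations}, that is, partitions of $E(H)$ into perfect matchings. If $H$ is cubic, then $\tau(H)$ counts the proper $3$-edge-colorings up to permutation of the colors. A cubic graph is \emph{cyclically $4$-edge-connected} if each edge cut of size at most three consists of the edges at one vertex. Such a graph is $3$-connected.

\begin{thm}\label{thm:main}
The following problems are $\PP$-complete.
\begin{enumerate}
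\item Given a cyclically $4$-edge-connected cubic planar graph $H$, decide whether $h(H)$ is odd.
\item Given such a graph $H$, decide whether $\tau(H)$ is odd.
\item Given a $4$-connected planar triangulation, decide whether the number of its proper $4$-colorings, up to permutation of the colors, is odd.
\end{enumerate}
\end{thm}

By~\cite{VV}, none of these problems has a polynomial-time algorithm unless $\mathrm{NP}=\mathrm{RP}$.

Besides Smith's theorem, there is a second classical congruence: a bipartite cubic graph has an even number of Hamiltonian cycles~\cite{Bosak}. In both cases the next binary digit is already hard.

\begin{thm}\label{thm:second}
The following problems are $\PP$-complete.
\begin{enumerate}
\item Given a $3$-connected cubic planar graph and an edge, decide whether the number of Hamiltonian cycles through that edge is congruent to $2$ modulo $4$.
\item Given a cyclically $4$-edge-connected bipartite cubic planar graph $H$, decide whether $h(H)\equiv 2\pmod 4$.
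\end{enumerate}
\end{thm}

Finally, we classify both parity problems for regular graphs of each degree.

\begin{thm}\label{thm:regular}
Fix an integer $r\ge 3$.
\begin{enumerate}
\item Deciding whether $h(H)$ is odd is $\PP$-complete for $r$-regular graphs $H$.
\item Deciding whether $\tau(H)$ is odd is $\PP$-complete for $r$-regular graphs $H$ if $r=3$. If $r\ge4$, then $\tau(H)$ is always even.
\end{enumerate}
\end{thm}

The last sentence is a direct consequence of a theorem of Thomason~\cite{Thomason}. We include it to complete the classification.

\subsection{Connections with other works}

Valiant~\cite{Val18} found holographic algorithms for several parity problems on planar graphs of degree three, including vertex $3$-colorings counted up to permutation of the colors. Theorem~\ref{thm:main} shows that edge $3$-colorings behave differently. For planar graphs without the degree restriction, the vertex problem is hard by a theorem of Barbanchon~\cite{Barbanchon}, and this is the problem we reduce from.

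Expansions of edge-colorings in terms of systems of curves go back to Penrose~\cite{Penrose}. Cai, Guo, and Williams~\cite{CGW} used such an expansion on medial graphs to prove that counting $3$-edge-colorings of cubic planar graphs is $\#\mathrm{P}$-hard. Our Lemma~\ref{lem:expansion} is a rooted form of this known expansion. The unrooted form gives no information on parity (see Remark~\ref{rmk:root}). The new point is that, after a change at one edge, it computes the number of vertex $3$-colorings modulo~$2$.

For Theorem~\ref{thm:regular}, we combine covering graphs~\cite{GT} with the standard method of counting fixed points of a $2$-group, which is used for parity problems in~\cite{FJ}, for example.

\subsection{Organization of the paper}

Section~\ref{sec:review} collects the known results that we need. In Section~\ref{sec:flag}, we establish the congruence and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:second} and~\ref{thm:regular} are proved in Sections~\ref{sec:second} and~\ref{sec:regular}, respectively.

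\section{Hamiltonian cycles and colorings}\label{sec:review}

All problems in our theorems belong to $\PP$. Indeed, the graph classes can be recognized in polynomial time, and the quantities being counted are $\#\mathrm{P}$ functions. For Theorem~\ref{thm:second}, note that an even integer $m$ is congruent to $2$ modulo $4$ exactly when $\binom m2$ is odd, so it suffices to count unordered pairs of distinct cycles. Thus only hardness requires proof.

\subsection{Cubic graphs}

The following lemma is classical; cf.~\cite{Tutte}.

\begin{lem}\label{lem:cubic}
Let $H$ be a cubic graph.
\begin{enumerate}
\item We have $h(H)\equiv\tau(H)\pmod 2$.
\item For every edge $e$, the number of Hamiltonian cycles avoiding $e$ is congruent to $h(H)$ modulo~$2$.
\end{enumerate}
\end{lem}

\begin{proof}
Count the $1$-factorizations with one distinguished perfect matching. The complement of that matching is a $2$-factor $F$ whose cycles are all even. If $F$ has $k(F)$ cycles, then it splits into an unordered pair of perfect matchings in $2^{k(F)-1}$ ways. Hence
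\[
3\tau(H)=\sum_F 2^{k(F)-1}.
\]
Since $|V(H)|$ is even, every Hamiltonian cycle occurs in the sum, and these are exactly the odd terms. This proves (1). Part (2) is a restatement of Smith's theorem.
\end{proof}

We also use the following standard facts about a plane triangulation $T$ with at least five vertices and its dual $H$. The graph $H$ is cubic and $3$-connected. If every triangle of $T$ bounds a face, then $T$ is $4$-connected and $H$ is cyclically $4$-edge-connected. By Tait's correspondence, $T$ has exactly $24\,\tau(H)$ proper $4$-colorings, which form $\tau(H)$ classes under permutation of the colors.

\subsection{Three-colorings of planar graphs}

If a graph $G$ has an edge, then the permutations of the colors act freely on its proper vertex $3$-colorings. We write $6c(G)$ for the number of these colorings. The next theorem is Barbanchon's reduction from planar satisfiability, combined with the parsimonious reduction from satisfiability to planar satisfiability~\cite{Lichtenstein,HMRS}.

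\begin{thm}[\cite{Barbanchon}]\label{thm:barbanchon}
Given a Boolean formula in conjunctive normal form, one can construct in polynomial time a planar graph $G$ such that $c(G)$ is the number of satisfying assignments. In particular, deciding whether $c(G)$ is odd is $\PP$-complete for planar graphs.
\end{thm}

\begin{defn}
A pair $(G,e)$ is \emph{admissible} if $G$ is a $2$-connected plane graph and $e=st$ is an edge such that $G-\{s,t\}$ is connected.
\end{defn}

\begin{prop}\label{prop:admissible}
Deciding whether $c(G)$ is odd is $\PP$-complete for admissible pairs $(G,e)$.
\end{prop}

\begin{proof}
Let $G$ be a planar graph with an edge. An isolated vertex contributes a factor of $3$ to $c(G)$, so we may delete all isolated vertices. Suppose that $G$ is the union of two subgraphs $G_1$ and $G_2$, each having an edge. If they are disjoint, then $c(G)=6c(G_1)c(G_2)$. If they share exactly one vertex, then $c(G)=2c(G_1)c(G_2)$. In both cases we replace $G$ by $K_4$, for which $c(K_4)=0$. We also replace $K_2$ by $K_3$, as $c(K_2)=c(K_3)=1$. We may therefore assume that $G$ is $2$-connected, and we compute a plane embedding.

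Choose any vertex $s$. We need a neighbor $t$ of $s$ that is not a cut vertex of $G-s$. If $G-s$ has no cut vertex, then any neighbor will do. Otherwise, take an end block of $G-s$. Since $G$ is $2$-connected, $s$ has a neighbor in this block other than its cut vertex.
\end{proof}

For $A\subseteq E(G)\setminus\{e\}$, we say that $A$ is \emph{joining} if the ends of $e$ lie in the same component of $(V(G),A)$, and \emph{non-joining} otherwise.

\begin{lem}\label{lem:whitney}
The number of non-joining sets is congruent to $c(G)$ modulo $2$.
\end{lem}

\begin{proof}
Let $k(A)$ be the number of components of $(V(G),A)$. By inclusion--exclusion,
\[
6c(G)=\sum_{A\subseteq E(G)}(-1)^{|A|}3^{k(A)}
=\sum_{A\subseteq E(G)\setminus\{e\}}(-1)^{|A|}\bigl(3^{k(A)}-3^{k(A\cup\{e\})}\bigr).
\]
A joining set contributes $0$ to the last sum. A non-joining set has $k(A)\ge2$ and contributes $(-1)^{|A|}\cdot6\cdot3^{k(A)-2}$, which is an odd multiple of $6$.
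\end{proof}

\section{A congruence for flag graphs}\label{sec:flag}

In \S\ref{sec:construction}, we associate a cubic graph $H(G,e)$ with each admissible pair. In \S\ref{sec:colorings}, we count its edge-colorings. Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof-main}.

\subsection{The construction}\label{sec:construction}

Let $G$ be a $2$-connected plane graph. Each face of $G$ is bounded by a cycle, and each edge lies on two distinct faces.

\begin{defn}
A \emph{flag} of $G$ is a triple $(v,x,f)$, where $v$ is an end of an edge $x$ that lies on a face $f$. The \emph{flag graph} $\Gamma(G)$ has the flags as vertices, two flags being adjacent if they differ in exactly one entry.
\end{defn}

The graph $\Gamma(G)$ is the plane dual of the barycentric subdivision $B(G)$. Here $B(G)$ is the triangulation whose vertices are the vertices, edges, and faces of $G$, with adjacency given by incidence. Thus $\Gamma(G)$ is cubic. All its faces have even length, so it is bipartite.

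The four flags containing an edge $x$ form a facial $4$-cycle $Q_x$, and these $4$-cycles partition the vertex set. We call the remaining edges of $\Gamma(G)$ \emph{corners}. There is one corner $(v,f)$ for each vertex $v$ on each face $f$, and it joins the two flags containing $v$ and $f$.

\begin{defn}\label{def:H}
Let $(G,e)$ be admissible, let $e=st$, and let $f$ and $g$ be the faces incident with $e$. Let $R=R(G,e)$ be obtained from $\Gamma(G)$ by deleting $Q_e$ and keeping the corners
\[
\ell_1=(s,f),\qquad \ell_2=(s,g),\qquad \ell_3=(t,g),\qquad \ell_4=(t,f)
\]
as dangling edges, called \emph{legs}. The graph $H(G,e)$ is obtained from $R$ by attaching $\ell_1$ and $\ell_4$ to a new vertex $p$, attaching $\ell_2$ and $\ell_3$ to a new vertex $q$, and adding the edge $pq$.
\end{defn}

Note that $R$ is drawn in a disk, with its legs meeting the boundary in the cyclic order $\ell_1,\ell_2,\ell_3,\ell_4$. The dual of $H(G,e)$ is the triangulation $T(G,e)$ obtained from $B(G)$ by deleting the vertex $e$, which has degree four, and adding the diagonal $st$.

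\begin{lem}\label{lem:connectivity}
For every $2$-connected plane graph $G$, the graph $\Gamma(G)$ is cyclically $4$-edge-connected. If $(G,e)$ is admissible, then $H(G,e)$ is cyclically $4$-edge-connected and $T(G,e)$ is $4$-connected.
\end{lem}

\begin{proof}
Both $B(G)$ and $T(G,e)$ are simple and have at least seven vertices. It suffices to show that their triangles bound faces. A triangle of $B(G)$ consists of a vertex, an edge, and a face of $G$ that are pairwise incident. It is therefore a flag and bounds a face. The same applies to each triangle of $T(G,e)$ that avoids the edge $st$.

Now consider a triangle of $T(G,e)$ containing $st$. Since $G$ is simple, its third vertex is a face $f'$ of $G$ incident with both $s$ and $t$. Suppose that $f'\notin\{f,g\}$. Then both $s$--$t$ paths on the boundary of $f'$ have an internal vertex. The edge $e$ and an arc from $s$ to $t$ through $f'$ form a closed curve separating the interiors of these two paths. This contradicts the connectivity of $G-\{s,t\}$. Hence the triangle is $stf$ or $stg$, and both bound faces.
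\end{proof}

\subsection{Edge-colorings of the flag graph}\label{sec:colorings}

We write $\ind{S}$ for $1$ if the statement $S$ holds and $0$ otherwise. For $\kappa\in\{1,2,3\}^4$, let
\[
I(\kappa):=\ind{\kappa_1=\kappa_2\text{ and }\kappa_3=\kappa_4},\qquad
J(\kappa):=\ind{\kappa_1=\kappa_4\text{ and }\kappa_2=\kappa_3}.
\]

\begin{lem}\label{lem:square}
Attach one dangling edge to each vertex of a $4$-cycle, and color these edges $\kappa_1,\dots,\kappa_4$ in cyclic order. Then the number of extensions to a proper $3$-edge-coloring is $I(\kappa)+J(\kappa)$.
\end{lem}

\begin{proof}
The $4$-cycle has $18$ proper $3$-edge-colorings, and each determines $\kappa$. Six of them use two colors, and they give each constant $\kappa$ twice. In the other twelve, exactly one pair of opposite edges is monochromatic. They give each vector of the form $(a,a,b,b)$ or $(a,b,b,a)$ with $a\ne b$ exactly once.
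\end{proof}

Fix an admissible pair $(G,e)$. Let $N(\kappa)$ be the number of proper $3$-edge-colorings of $R$, including its legs, in which each $\ell_i$ has color $\kappa_i$.

\begin{lem}\label{lem:expansion}
There are integers $\alpha$ and $\gamma$ such that
\[
N(\kappa)=\alpha I(\kappa)+\gamma J(\kappa)\quad\text{for all }\kappa,
\qquad\text{and}\qquad
\alpha\equiv\gamma\equiv c(G)\pmod 2.
\]
\end{lem}

\begin{proof}
Let $x=uv$ be an edge other than $e$, with incident faces $f'$ and $g'$. The corners around $Q_x$ are $(u,f')$, $(u,g')$, $(v,g')$, $(v,f')$, in this cyclic order. The two terms of Lemma~\ref{lem:square} correspond to two ways of pairing them. We may pair the corners having the same vertex, or the corners having the same face.

To compute $N(\kappa)$, we sum over the colorings of the corners, apply Lemma~\ref{lem:square} to each $Q_x$ with $x\ne e$, and expand the product. A term of the expansion is indexed by the set $A\subseteq E(G)\setminus\{e\}$ of edges at which corners with the same face are paired. Joining paired corners produces disjoint curves in the disk containing $R$. They consist of two arcs ending at the legs and some number $\lambda(A)$ of closed curves. The term counts the colorings that are constant on each curve. It therefore equals $3^{\lambda(A)}I(\kappa)$ if the arcs join $\ell_1$ to $\ell_2$ and $\ell_3$ to $\ell_4$. Otherwise it equals $3^{\lambda(A)}J(\kappa)$, because disjoint arcs cannot join $\ell_1$ to $\ell_3$ and $\ell_2$ to $\ell_4$.

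To decide which case occurs, close up the arcs by adding a segment from $\ell_1$ to $\ell_2$ near $s$ and a segment from $\ell_3$ to $\ell_4$ near $t$. The resulting closed curves run along both sides of each edge in $A$, and cross each other edge near its two ends. Thus they are the boundary curves of a small neighborhood of the plane subgraph $(V(G),A)$.

If $A$ is non-joining, then the two added segments bound different components of this neighborhood. They lie on different curves, and the term is $3^{\lambda(A)}I(\kappa)$. If $A$ is joining, then $e$ lies in one face of the component containing $s$ and $t$. This face corresponds to a single boundary curve, which contains both segments. Hence the term is $3^{\lambda(A)}J(\kappa)$. We conclude that the formula holds with
\[
\alpha=\sum_{A\text{ non-joining}}3^{\lambda(A)},\qquad
\gamma=\sum_{A\text{ joining}}3^{\lambda(A)}.
\]
Lemma~\ref{lem:whitney} gives $\alpha\equiv c(G)\pmod 2$. Finally, $\alpha+\gamma\equiv2^{|E(G)|-1}\equiv0\pmod 2$.
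\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\begin{prop}\label{prop:congruence}
For every admissible pair $(G,e)$,
\[
h(H(G,e))\equiv\tau(H(G,e))\equiv c(G)\pmod 2.
\]
\end{prop}

\begin{proof}
A proper $3$-edge-coloring of $R$ with leg colors $\kappa$ extends to $H(G,e)$ if and only if $\kappa_1\ne\kappa_4$ and $\{\kappa_1,\kappa_4\}=\{\kappa_2,\kappa_3\}$. The extension is then unique. For all such $\kappa$ we have $J(\kappa)=0$, and exactly six of them satisfy $I(\kappa)=1$. By Lemma~\ref{lem:expansion}, the graph $H(G,e)$ has $6\alpha$ proper $3$-edge-colorings. Thus $\tau(H(G,e))=\alpha\equiv c(G)\pmod 2$. The remaining congruence is Lemma~\ref{lem:cubic}(1).
\end{proof}

\begin{ex}\label{ex:triangle}
Let $G=K_3$, so that $c(G)=1$. The non-joining sets are the empty set, with $\lambda=1$, and two singletons, with $\lambda=0$. Hence $\alpha=3+1+1=5$. The graph $H(G,e)$ is the pentagonal prism, which has five $1$-factorizations and five Hamiltonian cycles.
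\end{ex}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We reduce from the problem in Proposition~\ref{prop:admissible}. The graph $H(G,e)$ has $4|E(G)|-2$ vertices, and both it and its dual $T(G,e)$ can be constructed in polynomial time. They have the required connectivity by Lemma~\ref{lem:connectivity}. Proposition~\ref{prop:congruence} proves (1) and (2). Together with Tait's correspondence, it also proves (3).
\end{proof}

\begin{rmk}\label{rmk:root}
The change at $e$ is necessary. By Lemmas~\ref{lem:square} and~\ref{lem:expansion}, the flag graph itself has
\[
\sum_\kappa N(\kappa)\bigl(I(\kappa)+J(\kappa)\bigr)=12(\alpha+\gamma)
\]
proper $3$-edge-colorings. Hence $\tau(\Gamma(G))=2(\alpha+\gamma)$ is always divisible by $4$.
\end{rmk}

\section{Hamiltonian cycles modulo four}\label{sec:second}

We prove both parts of Theorem~\ref{thm:second} by gluing a graph to its mirror image. This expresses a number of cycles as a quadratic form in numbers of paths, whose value modulo $4$ depends only on their parities. We determine the parities needed for the bipartite case in \S\ref{sec:paths}, and carry out the gluing in \S\ref{sec:proof-second}.

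\subsection{Path covers}\label{sec:paths}

Fix an admissible pair $(G,e)$, and let $R=R(G,e)$. A \emph{path cover} of $R$ is a set of disjoint paths that together contain every vertex of $R$, each beginning and ending with a leg. Let $r_{ij}$ be the number of path covers consisting of one path from $\ell_i$ to $\ell_j$. Let $r_{ij|kl}$ be the number consisting of a path from $\ell_i$ to $\ell_j$ and a path from $\ell_k$ to $\ell_l$.

\begin{lem}\label{lem:paths}
We have $r_{13}=r_{24}=r_{13|24}=0$. Each of
\[
r_{12},\quad r_{23},\quad r_{34},\quad r_{14},\quad r_{12|34},\quad r_{14|23}
\]
is congruent to $c(G)$ modulo $2$.
\end{lem}

\begin{proof}
The vertices of $R$ incident with $\ell_1,\dots,\ell_4$ alternate between the two sides of the bipartition of $\Gamma(G)$. Hence a path from $\ell_i$ to $\ell_j$ has an even number of vertices exactly when $i-j$ is odd. Since $|V(R)|$ is even, we get $r_{13}=r_{24}=0$. Planarity gives $r_{13|24}=0$.

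Fix the leg colors $\kappa$, and group the colorings counted by $N(\kappa)$ according to the set of edges colored $1$ or $2$. This set is a spanning union of disjoint even cycles and paths between legs. The two colors can be exchanged independently on each cycle, so a group has even size if a cycle is present. Therefore $N(\kappa)$ has the same parity as the number of path covers that use exactly the legs colored $1$ or $2$, and whose paths can be colored alternately in agreement with $\kappa$.

If $i-j$ is odd, then a path from $\ell_i$ to $\ell_j$ has an odd number of edges, including the legs. It can be colored in agreement with $\kappa$ exactly when $\kappa_i=\kappa_j$. Hence, modulo $2$,
\begin{align*}
r_{12}&\equiv N(1,1,3,3), & r_{34}&\equiv N(3,3,1,1), & r_{12|34}&\equiv N(1,1,2,2),\\
r_{14}&\equiv N(1,3,3,1), & r_{23}&\equiv N(3,1,1,3), & r_{14|23}&\equiv N(1,2,2,1).
\end{align*}
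By Lemma~\ref{lem:expansion}, the values of $N$ in the first row equal $\alpha$, and those in the second row equal $\gamma$. Both are congruent to $c(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}\label{sec:proof-second}

Let $G'$ be the plane graph obtained from $G-e$ and its mirror image by identifying the two copies of $s$ and the two copies of $t$. It is simple and connected. Its faces are the faces of $G$ other than $f$ and $g$, their mirror images, and two further faces. One of these is bounded by the path $\partial f-e$ and its mirror image, and the other by $\partial g-e$ and its mirror image. Every face is bounded by a cycle, so $G'$ is $2$-connected.

\begin{prop}\label{prop:double}
We have $h(\Gamma(G'))\equiv2c(G)\pmod 4$.
\end{prop}

\begin{proof}
The flags of $G'$ correspond to the flags of $G$ not containing $e$ and their mirror images. Thus $\Gamma(G')$ consists of two copies of $R$, with each leg joined to its own copy.

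A Hamiltonian cycle uses two or four of the joining edges, and induces a path cover on each side. If it uses two, then any two path covers with the appropriate ends can be combined. If it uses four, then two path covers combine to a single cycle exactly when they pair the legs differently. By the first assertion of Lemma~\ref{lem:paths},
\[
h(\Gamma(G'))=r_{12}^2+r_{23}^2+r_{34}^2+r_{14}^2+2\,r_{12|34}\,r_{14|23}.
\]
If $c(G)$ is even, then all six numbers are even, and the sum is divisible by $4$. If $c(G)$ is odd, then all six are odd, and the sum is congruent to $4+2\equiv2$ modulo $4$.
\end{proof}

\begin{ex}
For $G=K_3$, the graph $G'$ is a $4$-cycle. Its flag graph is the octagonal prism, which has ten Hamiltonian cycles.
\end{ex}

\begin{proof}[\bf Proof of Theorem~\ref{thm:second}]
Part (2) follows from Propositions~\ref{prop:admissible} and~\ref{prop:double}, since $\Gamma(G')$ is bipartite and is cyclically $4$-edge-connected by Lemma~\ref{lem:connectivity}.

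For (1), we reduce from Theorem~\ref{thm:main}(1). Let $H$ be an instance, and let $v$ be a vertex with incident edges $e_1,e_2,e_3$. Let $x_i$ be the number of Hamiltonian cycles of $H$ avoiding $e_i$. By Lemma~\ref{lem:cubic}(2), we have $x_i\equiv h(H)\pmod 2$.

Take $H-v$ and its mirror image. For each $i$, join the two copies of the remaining end of $e_i$ by an edge $e_i'$. The resulting graph $H'$ is dual to a triangulation obtained by gluing two triangulations along a face, so it is cubic, planar, and $3$-connected. A Hamiltonian cycle of $H'$ avoids exactly one of $e_1',e_2',e_3'$, and $x_i^2$ of these cycles avoid $e_i'$. The number through $e_1'$ is therefore
\[
x_2^2+x_3^2\equiv2h(H)\pmod 4.\qedhere
\]
\end{proof}

\section{Regular graphs of higher degree}\label{sec:regular}

\subsection{Dihedral covers}

We raise the degree by adding edges that occur in no Hamiltonian cycle invariant under a suitable $2$-group.

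\begin{prop}\label{prop:cover}
Fix $r\ge3$. Given a cubic graph $H$, one can construct in polynomial time an $r$-regular graph $\widehat H$ such that $h(\widehat H)\equiv h(H)\pmod 2$.
\end{prop}

\begin{proof}
Choose a vertex $v$ with two distinct neighbors $a$ and $b$, and let $H_0=H-v$. The Hamiltonian $a$--$b$ paths of $H_0$ correspond to the Hamiltonian cycles of $H$ avoiding the third edge at $v$. By Lemma~\ref{lem:cubic}(2), their number is congruent to $h(H)$ modulo $2$.

Let $m\ge2r$ be a power of two, and let
\[
D=\langle\rho,\sigma\mid\rho^m=\sigma^2=1,\ \sigma\rho\sigma=\rho^{-1}\rangle
\]
be the dihedral group of order $2m$. We call the elements outside $\langle\rho\rangle$ \emph{reflections}. The only involution in $\langle\rho\rangle$ is the central element $z=\rho^{m/2}$. In particular, $\langle\rho\rangle\setminus\{1\}$ has inverse-closed subsets of every size from $0$ to $m-1$. We can therefore choose inverse-closed sets $S_u\subseteq D\setminus\{1\}$ for $u\in V(H_0)$ such that
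\begin{itemize}
\item $|S_u|=r-\deg_{H_0}(u)$ for all $u$;
\item $S_a$ contains the reflection $\sigma$ and no other;
\item $S_b$ contains the reflection $\sigma\rho$ and no other;
\item the remaining sets $S_u$ contain no reflection.
\end{itemize}
Let $\widehat H$ have vertex set $V(H_0)\times D$. Join $(u,d)$ to $(u',d)$ whenever $uu'\in E(H_0)$, and join $(u,d)$ to $(u,dy)$ whenever $y\in S_u$. This graph is simple and $r$-regular. The group $D$ acts on it by left multiplication in the second coordinate. As $D$ is a $2$-group, $h(\widehat H)$ has the same parity as the number of $D$-invariant Hamiltonian cycles.

Such a cycle $C$ is a union of edge orbits. There is one orbit for each edge of $H_0$, and one for each vertex $u$ and set $\{y,y^{-1}\}\subseteq S_u$. An orbit of the second kind has degree one at each vertex of $\{u\}\times D$ if $y$ is an involution, and degree two otherwise.

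Let $P$ be the spanning subgraph of $H_0$ formed by the edges whose orbits lie in $C$. Then $P$ is connected and has maximum degree at most two. It is not a cycle, for otherwise $C$ would consist of $|D|$ disjoint copies of $P$. Thus $P$ is a Hamiltonian path, with distinct ends $u$ and $u'$. The rest of $C$ consists of the orbits of two involutions $y\in S_u$ and $y'\in S_{u'}$.

Conversely, any such $P$, $y$, and $y'$ define an invariant $2$-factor. Its components correspond to the left cosets of $\langle y,y'\rangle$ in $D$. If $y$ or $y'$ equals $z$, then this subgroup has order at most four, and the $2$-factor is disconnected. Otherwise $\{u,u'\}=\{a,b\}$ and $\{y,y'\}=\{\sigma,\sigma\rho\}$, which generates $D$. Hence the invariant Hamiltonian cycles are in bijection with the Hamiltonian $a$--$b$ paths of $H_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

\begin{thm}[\cite{Thomason}]\label{thm:thomason}
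Let $H$ be a $4$-regular graph, and let $x$ and $y$ be two edges. The number of partitions of $E(H)$ into two Hamiltonian cycles in which $x$ and $y$ lie in the same cycle is even.
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:regular}]
Part (1) follows from Theorem~\ref{thm:main}(1) and Proposition~\ref{prop:cover}. The case $r=3$ of (2) follows from Theorem~\ref{thm:main}(2).

Suppose that $r\ge4$. We may assume that $|V(H)|$ is even, since otherwise $\tau(H)=0$. Let $e_1,\dots,e_r$ be the edges at one vertex, and label each $1$-factorization $M_1,\dots,M_r$ so that $e_i\in M_i$. By summing over the choices of $M_5,\dots,M_r$, we may assume that $r=4$.

Group the $1$-factorizations according to the $2$-factors $F=M_1\cup M_2$ and $F'=M_3\cup M_4$. If $F$ and $F'$ have $k$ and $k'$ cycles, then the group has $2^{k+k'-2}$ members. Thus $\tau(H)$ has the same parity as the number of partitions into two Hamiltonian cycles with $e_1$ and $e_2$ in the same cycle. This number is even by Theorem~\ref{thm:thomason}.
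\end{proof}

The graphs $\widehat H$ need not be planar, and the graphs $H(G,e)$ have many edge cuts of size four. Our constructions therefore do not answer the following question.

\begin{que}
Is deciding whether $h(H)$ is odd $\PP$-complete for $5$-regular planar graphs? Is it $\PP$-complete for cyclically $5$-edge-connected cubic planar graphs?
\end{que}

\end{document}
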